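# On the Equation of State of Coloured Diquark–Quark Matter and its Bearing on Astrophysics and Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract**

In order to find how the colour charge of scalar diquarks affects dense matter, the free energy of a quantum gas of extended diquarks and unpaired quarks, with relativistic kinetic energies and colour Coulomb forces, is determined at weak coupling $\alpha$. The thermodynamic limit is taken at arbitrary fixed densities and temperature. Matching upper and lower bounds show that the leading effect of colour is the term $\frac23\sqrt{\pi\alpha/m}\,\rho_0^{3/2}$, where $m$ is the diquark mass and $\rho_0$ is the condensate density. This term is of first order in the gauge coupling, and it is screened neither by quarks nor by thermal diquarks. The momenta of the condensate are shown to concentrate on a sphere. Consequences for compact stars and for the early universe are discussed.

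## 1. Introduction

Quantum Chromodynamics predicts that hadrons dissolve into quarks and gluons at high density or temperature. The liberated quarks still attract one another in the colour antitriplet, spin zero channel, and they may bind into scalar diquarks [1]. Matter made of diquarks and quarks has therefore long been considered as an intermediate phase, particularly in the cores of compact stars.

Donoghue and Sateesh [2] described this phase by an effective $\phi^4$ theory. Their model was applied to stars in [3,4], in the latter case with the classical equation of state (EOS) of [5]. Karn [6] computed the energy and the pressure of extended scalar diquarks for several values of the quartic coupling $\lambda$. That calculation assumes a Gaussian momentum distribution multiplied by a form factor, and it contains no colour force. Recent quark–meson–diquark models [7] are much richer, but they treat the diquark field at mean-field level.

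A uniform condensate of one kind of diquark is never colour neutral. Gusynin, Miransky and Shovkovy [8] found, at tree level in an $SU(2)$ gauge theory, that the Gauss law then forces an anisotropic condensate, whose pressure contains a term linear in the gauge coupling. For a flat potential, this solution was shown in [9] to be the lowest homogeneous classical configuration. Related phases of quark matter were proposed in [10]. These works are the classical precursors of our result, and our trial state is an $SU(3)$ analogue of the condensate of [8].

For quantum particles, rigorous expansions are known with abelian charges. The charged Bose gas has a negative ground state energy of order $\alpha^{5/4}$ [11]. Above the condensation temperature its first correction is the exchange term, of order $\alpha$ [12]. For colour charges, Reuvers, Solovej and Stuart [13] recently proved stability for fermions and instability for two species of bosons. We know of no rigorous EOS for a coloured quantum Bose gas.

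In the present work we prove that the colour force adds to the free energy density the amount

$$\frac23\sqrt{\frac{\pi\alpha}{m}}\;\rho_0^{3/2}+O(\alpha^{3/4}|\ln\alpha|),$$

with no mean-field approximation and no assumption on the state. We also determine the momentum distribution of the condensate, which was an input in [6]. In Sect. 2 we define the model, compute the energy of a trial state and bound the colour interaction from below. In Sect. 3 we state and prove the EOS and discuss its importance. Sect. 4 gives a summary.

## 2. The Diquark Model

The particles move in a cube of side $L$, with Dirichlet Laplacian $\Delta$. Diquarks are spinless bosons of mass $m>0$ with three colours. Quarks are fermions of mass $M\ge0$ with three colours and $N_s$ spin–flavour states. Their kinetic energies are

$$h=\sqrt{-\Delta+m^2}-m,\qquad h_q=\sqrt{-\Delta+M^2}-M .$$

The two species carry conjugate representations of $SU(3)$. We label them so that the generators $t^A$ are $\tau^A$ for a diquark and $-(\tau^A)^{\mathsf T}$ for a quark, where ${\rm tr}\,\tau^A\tau^B=\delta^{AB}/2$. The Hamiltonian on Fock space is $H=K+H_C+W$. Here $K=K_D+K_q$ is the total kinetic energy, and

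$$H_C=\alpha\sum_{i<j}\frac{t_i\cdot t_j}{|x_i-x_j|},\qquad W=\sum_{\substack{i<j\\ \rm diquarks}}w(x_i-x_j),\qquad w=\frac{\lambda}{m^2}\,w_1 . \tag{1}$$

The term $W$ is the static $\phi^4$ vertex, smeared over the size of the diquark and normalised as in Eq. (3) of [6]. The profile $w_1$ is any bounded, even probability density with a finite first moment. An example is the one whose Fourier transform is the dipole form factor of [6].

We call a density matrix $\Gamma$ admissible if it commutes with both particle numbers, has $\langle K\rangle<\infty$, and has mean diquark and quark densities $\rho$ and $\sigma$. With $S$ the von Neumann entropy, we put

$$\mathcal F(\Gamma)=\langle H\rangle-TS(\Gamma),\qquad F_L=\inf_{\Gamma\ \rm admissible}\mathcal F(\Gamma). \tag{2}$$

Colour neutrality is left to the Coulomb force and is not imposed.

Let $f_B(\rho,T)$ and $f_F(\sigma,T)$ be the free energy densities of the two ideal gases. Write $n_{B,F}(x)=(e^{x/T}\mp1)^{-1}$ and $e_p=\sqrt{p^2+m^2}-m$. The ideal condensate density is

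$$\rho_0=\max(\rho-\rho_c,0),\qquad \rho_c(T)=3\int\frac{d^3p}{(2\pi)^3}\,n_B(e_p).$$

We have $f_B=\nu\rho-p_B\le0$, where $p_B$ is the ideal pressure and $\nu\le0$ is the ideal chemical potential, with $\nu\rho_0=0$. We define

$$\kappa=\sqrt{\pi\alpha/m},\qquad \mu=\kappa\sqrt{\rho_0},\qquad \varepsilon_0=\kappa^{3/2}|\ln\kappa|,\qquad \varepsilon=\varepsilon_0+\lambda\,(T+\kappa+\lambda)^{1/7}. \tag{3}$$

We work in fixed units with $\hbar=c=1$. We take $0<\rho\le a$ and $0\le\sigma,T\le a$ for an arbitrary fixed $a$, and $0\le\lambda\le1$. The coupling $\alpha$ is small. Constants $C$ depend only on $m,M,N_s,w_1,a$. The limit $L\to\infty$ is taken first, and terms $o(L^3)$ are omitted. The second quantisation of a one-body operator $B$ is written $d\Gamma(B)$, and $N$ is the total particle number.

The slow diquark modes are selected by $P=\mathbf 1(h\le C_1\kappa)$, where the large constant $C_1$ is fixed in Sect. 3. With $Q=1-P$, the bound $n_B(x)\le T/x$ gives

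$$N_P:={\rm Tr}\,P\asymp\kappa^{3/2}L^3,\qquad N_Q:={\rm Tr}\,Q\,n_B(h-\nu)=\big(\rho-\rho_0+O(\kappa^{1/2})\big)L^3 . \tag{4}$$

**Energy of a trial state.** We put the quarks in their ideal Gibbs state. We put the $Q$-modes of the diquarks in the ideal Gibbs state at chemical potential $\nu$, with one-body matrix $\gamma_0\otimes 1_{\rm colour}=Qn_B(h-\nu)$, and leave the $P$-modes empty. An omitted mode of occupation $n$ raises the free energy by

$$|\nu|n+T\ln(1+n)\le T+T\ln(1+T/e_p).$$

Hence this state has $\langle K\rangle-TS\le(f_B+f_F+C\varepsilon_0)L^3$.

We now displace the diquark field by

$$\phi_c(x)=\sqrt{\rho_1/3}\;\chi(x/L)\,e^{ik_c\cdot x},\qquad c=1,2,3,\qquad \rho_1=\rho-N_Q/L^3 . \tag{5}$$

The three vectors $k_c$ have length $k$ and make angles of $120^\circ$. The real function $\chi$ is smooth and supported in the unit cube, with $\int\chi^2=1$ and $|\chi|\le2$. The displacement preserves the entropy and makes the state admissible. Since $h\le-\Delta/2m$, it adds at most $\rho_1k^2L^3/2m$ to the kinetic energy.

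The thermal diquarks and the quarks have zero mean colour density, and the quark exchange energy is negative. Wick's theorem therefore gives

$$\langle H_C\rangle\le\frac\alpha2\iint\frac{\sum_A\varrho^A(x)\varrho^A(y)+\frac83\gamma_0(x,y)\,{\rm Re}\,\phi(x)^\dagger\phi(y)+4\gamma_0(x,y)^2}{|x-y|}\,dx\,dy, \tag{6}$$

where $\varrho^A=\phi^\dagger\tau^A\phi$. The traceless part of $\phi\phi^\dagger$ has zero diagonal. Its six other entries have modulus $\rho_1\chi^2/3$ and wave number $\sqrt3\,k$. So the first term of (6), per unit volume, tends to

$$\frac\alpha4\cdot6\cdot\frac{4\pi}{3k^2}\cdot\frac{\rho_1^2}{9}\int\chi^4=\frac{2\pi\alpha\rho_1^2}{9k^2}\int\chi^4 .$$

The Dirichlet eigenfunctions are bounded by $(2/L)^{3/2}$, so $|\gamma_0(x,y)|\le C\rho_c\le CT$. Each of the other two terms of (6) is thus the trace of $\gamma_0$ against a kernel $s(x,y)/|x-y|$, with $s$ bounded and positive semidefinite. Such a kernel is a positive operator by the Schur product theorem. Also $\gamma_0\le C(-\Delta+\kappa)^{-1}$, and the Dirichlet resolvent kernel lies between zero and the free one. The two terms are therefore at most

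$$C\alpha L^3\int e^{-\sqrt\kappa|x|}\,|x|^{-2}dx\le C\kappa^{3/2}L^3 .$$

Wick's theorem and $|\gamma_0|\le CT$ also give $\langle W\rangle\le\frac{\lambda}{2m^2}(\rho^2\int\chi^4+CT)L^3$. We choose $k^2=\frac23m\kappa\sqrt{\rho_1}$, and let $\int\chi^4\to1$ after $L\to\infty$. This yields

$$F_L\le\Big[f_B+f_F+\frac23\kappa\rho_0^{3/2}+\frac{\lambda\rho^2}{2m^2}+C(\varepsilon_0+\lambda T)\Big]L^3 . \tag{7}$$

**A lower bound on the colour interaction.** Fix a radial Schwartz probability density $\eta$ with $\hat\eta(p)^2\le\max(1-p^2,0)$. Any such density whose Fourier transform has compact support satisfies this after a dilation. Define a function $g\in L^2\cap L^\infty$ and operators $J_A$ by

$$\hat g(p)=\sqrt{4\pi}\,\hat\eta(p)/|p|,\qquad J_A(y)=\sum_it_i^A\,g(x_i-y).$$

We claim that

$$H_C\ge\frac\alpha2\sum_A\int J_A(y)^2dy-C\alpha(K+N). \tag{8}$$

The proof uses the decomposition of Fefferman and de la Llave [14],

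$$\frac1{|x-y|}=\frac1\pi\int_0^\infty\frac{dr}{r^5}\int dz\;\mathbf 1_B(x)\mathbf 1_B(y),\qquad B=B(z,r),$$

followed by an absorption of nearest-neighbour terms in the spirit of [13,15]. Let $Y$ and $G$ be the parts with $r<1$ and $r>1$. Then $G(0)=4/3$, $\hat G\ge0$ and $\hat Y\le\int Y=8\pi/9$. It follows that $\hat G\ge\hat g^2$, so the $G$-part of $H_C$ satisfies (8). It remains to show that

$$\sum_{i<j}t_i\cdot t_j\,Y(x_i-x_j)\ge-C(K+N).$$

For a ball $B$, decompose the wave function according to which particles lie in $B$. Suppose these are $n$ diquarks and $q$ quarks, and let $N_B=n+q$. Let $\pi_i$ project the position of particle $i$ onto the constant function on $B$. Put

$$I_B=N_B\mathbf 1(N_B\ge2),\qquad Z_B=\Big(\sum_{i\in B}t_i\Big)^2\mathbf 1(N_B\ge2),\qquad X_B=\sum_{i\in B}(1-\pi_i).$$

Let $I,Z,X$ be their integrals over balls with $r<1$, with the measure $d\omega=r^{-5}dr\,dz$. Since $t_i^2=4/3$,

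$$\sum_{i<j}t_i\cdot t_j\,Y(x_i-x_j)=\frac1{2\pi}\Big(Z-\frac43I\Big),\qquad Z\ge0. \tag{9}$$

(i) The one-body form of $X_B$ is $(2|B|)^{-1}\iint_{B\times B}|f(x)-f(y)|^2$. Its integral is at most

$$2\iint\frac{|f(x)-f(y)|^2}{|x-y|^4}\,dx\,dy=4\pi^2\langle f,|p|f\rangle$$

by Theorem 7.12 of [16], with $f$ extended by zero. Dirichlet bracketing and operator monotonicity of the square root give $|p|\le\sqrt{-\Delta}$ on the cube. Hence $X\le C(K+N)$.

(ii) For two diquarks, $t_i\cdot t_j$ equals $\frac13$ minus the projection onto antisymmetric colour states. By Bose symmetry this projection acts as the projection onto antisymmetric spatial states, which is at most $1-\pi_i\pi_j\le(1-\pi_i)+(1-\pi_j)$. Every other pair has $t_i\cdot t_j\ge-\frac43$. Therefore

$$Z_B\ge\sum_{i\ne j\in B}t_i\cdot t_j\ge\tfrac13n(n-1)-2nX_B-\tfrac83qN_B .$$

The operators $Z_B$ and $X_B$ commute, because one acts on colours and the other on positions. The Pauli principle gives $q\le X_B+3N_s$. So for a large constant $c_0$, we have $Z_B\ge N_B^2/4$ on every eigenspace of $X_B$ with $N_B\ge c_0(X_B+1)$. It follows that for all $s\ge2c_0$,

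$$N_B\mathbf 1(N_B>s)\le4Z_B/s+2c_0X_B . \tag{10}$$

(iii) Let $d_i$ be the distance from particle $i$ to its nearest neighbour. For $\theta<\frac12$, let $I^\theta_B$ count the particles with $|x_i-z|<r/2$ and $d_i\le\theta r$. Direct integration gives

$$I\le\frac{8\pi}3\sum_i\frac1{d_i},\qquad\int I_B^\theta\,d\omega=\frac\pi6\sum_i\max\Big(\frac\theta{d_i}-1,0\Big).$$

Thus $I\le16\theta^{-1}\int I_B^\theta\, d\omega+C\theta^{-1}N$.

A particle counted by $I_B^\theta$ lies in the set $E\subset B$ of points within $\theta r$ of the other particles in $B$. If $2\le N_B\le s$, then $|E|\le s\theta^3|B|$, and

$$\mathbf 1_E\le2\pi_i\mathbf 1_E\pi_i+2(1-\pi_i)\le2s\theta^3+2(1-\pi_i).$$

Hence $I_B^\theta\le2s\theta^3I_B+2X_B+N_B\mathbf 1(N_B>s)$. Taking $s=\theta^{-3/2}$ and using (10), we obtain

$$I\le16\theta^{1/2}(2I+4Z)+C_\theta(X+N).$$

At fixed particle number and finite kinetic energy, $\langle I\rangle$ is finite by Kato's inequality $|x|^{-1}\le\frac\pi2|p|$. A small fixed $\theta$ therefore gives $\frac43I\le Z+C(X+N)$. Together with (9) and (i), this proves (8).

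## 3. The Equation of State for the diquark–quark system and its importance

Our main result is that (7) is sharp.

**Theorem.** *There are constants $\alpha_0>0$ and $C$ such that the following holds for $0<\alpha\le\alpha_0$, uniformly in the parameter range of Sect. 2.*

*(a) The free energy satisfies*

$$\limsup_{L\to\infty}\Big|\frac{F_L}{L^3}-f_B(\rho,T)-f_F(\sigma,T)-\frac23\sqrt{\frac{\pi\alpha}m}\,\rho_0^{3/2}-\frac{\lambda\rho^2}{2m^2}\Big|\le C\varepsilon . \tag{11}$$

*(b) Suppose $\varepsilon\le\kappa$, and let $\Gamma_L$ be admissible states with $\mathcal F(\Gamma_L)\le F_L+o(L^3)$. Consider the diquarks in the modes whose eigenvalue $p^2$ of $-\Delta$ satisfies*

$$|p^2-k_*^2|\le2m\kappa\,(\varepsilon/\kappa)^{1/4},\qquad k_*^4=\frac{4\pi}9\,\alpha m\rho_0 . \tag{12}$$

*As $L\to\infty$, their mean density differs from $\rho_0$ by at most $C(\varepsilon/\kappa)^{1/4}$.*

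If $\lambda=O(\alpha^{3/4})$, the remainder in (11) is $O(\alpha^{3/4}|\ln\alpha|)$ at every temperature. At $T=0$ it is $o(\sqrt\alpha+\lambda)$, however the two couplings tend to zero.

**Proof.** Let $\Gamma$ be admissible with $\mathcal F(\Gamma)\le F_L+o(L^3)$. By (8), $H\ge K/2-CN$. The Gibbs variational principle for ideal gases gives $\langle K\rangle/4-TS\ge-CL^3$. Comparing with (7), we find $\langle K\rangle\le CL^3$. The last term of (8) thus contributes $O(\kappa^2L^3)$.

*Step 1: the slow modes become a random classical field.* The use of coherent states here follows [17,18]. For $\phi$ in the range of $P$, let $|\phi\rangle$ be the coherent state, with $\int d\phi\,|\phi\rangle\langle\phi|=1$. Write

$$\langle\phi|\Gamma|\phi\rangle=\wp(\phi)\,\Gamma_\phi ,$$

where $\Gamma_\phi$ is a state of the $Q$-modes and the quarks. Let $\mathbb E$ denote the average with the probability density $\wp$. For an operator $B$ on the range of $P$,

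$$\mathbb E\langle\phi,B\phi\rangle=\langle d\Gamma(B)\rangle+{\rm Tr}\,B . \tag{13}$$

Apply Jensen's inequality for $-x\ln x$ to $\Gamma$ in the vectors $|\phi\rangle\otimes e_j$, where the $e_j$ form an eigenbasis of $\Gamma_\phi$. As in [19], this gives $S(\Gamma)\le-\int\wp\ln\wp+\mathbb E\,S(\Gamma_\phi)$. Gaussians maximise entropy at fixed second moment, so

$$-\int\wp\ln\wp\le N_P\big[1+\ln(1+\rho L^3/N_P)\big]\le C\varepsilon_0L^3 .$$

Let $S'$ and $S_q$ be the entropies of the diquark and quark parts of $\Gamma_\phi$. Subadditivity then gives

$$S(\Gamma)\le\mathbb E(S'+S_q)+C\varepsilon_0L^3 . \tag{14}$$

Let $b$ be the expectation of the $Q$-mode field in $\Gamma_\phi$, and put $\Phi=\phi+b$. The $Q$-modes have one-body matrix $|b\rangle\langle b|+\gamma'$. Here $\gamma'$ is the one-body matrix of the state displaced by $-b$, which also has entropy $S'$. Let $\gamma_q$ be the one-body matrix of the quarks. By (13), $\mathbb E\|\Phi\|^2\le CL^3$.

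Now consider $J=J_A(y)$. Its diquark part is $d\Gamma(B)$ with $B=\tau^Ag(\cdot-y)$. Let $J(\phi)$ be obtained from $J$ by replacing the annihilators $a_j$ of the slow modes $u_j$ by the components of $\phi$.

The coherent-state average of a polynomial in $\phi$ equals its anti-normal ordering. The same result is obtained by substituting $a_j+c_j^*$ for $\phi_j$, where the $c_j$ are auxiliary oscillators in their vacuum $|0\rangle$. Since ${\rm Tr}\,PB=0$,

$$J(a+c^*)\,\Psi\otimes|0\rangle=J\Psi\otimes|0\rangle+\sum_ja^*(Bu_j)\Psi\otimes c_j^*|0\rangle .$$

Taking squared norms and summing over the eigenvectors $\Psi$ of $\Gamma$, with their weights, we get

$$\mathbb E\langle J(\phi)^2\rangle_{\Gamma_\phi}=\langle J^2\rangle+\langle d\Gamma(BPB)\rangle+{\rm Tr}\,PB^2 .$$

We have $BPB\le B^2$ and $\sum_A\int B^2dy=\frac43\|g\|_2^2$. With $j_A(y)=\langle J(\phi)\rangle_{\Gamma_\phi}$, inequality (8) therefore implies

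$$\langle H_C\rangle\ge\frac\alpha2\,\mathbb E\sum_A\int j_A^2\,dy-C\kappa^2L^3 . \tag{15}$$

*Step 2: a colour potential adapted to the field.* Let $D=-\Delta/2m-\mu/3$ on the range of $P$. For $0<\delta\le1$, and with ${\rm sgn}\,0=1$, put

$$\psi=(1-\delta\,{\rm sgn}D)\phi,\qquad\zeta=\Phi-\psi .$$

Then $\|\zeta\|^2=\delta^2\|\phi\|^2+\|b\|^2$. With $R=3\sqrt a$, define the traceless matrix fields

$$V=v\,\Big(\Pi-\frac13\Big),\qquad\Pi=\frac{\psi\psi^\dagger}{|\psi|^2},\qquad v=\kappa\min(|\psi|,R),\qquad U=\eta*V, \tag{16}$$

with $V=0$ where $\psi=0$. Both $V$ and $U$ are bounded by $\kappa R$. As $V$ is a Lipschitz function of $\psi$, it belongs to $H^1(\mathbb R^3)$. Using $|\nabla v|\le\kappa|\Pi\nabla\psi|$, we find

$${\rm tr}(\nabla V)^2=\frac23|\nabla v|^2+\frac{2v^2}{|\psi|^2}\,|(1-\Pi)\nabla\psi|^2\le2\kappa^2|\nabla\psi|^2 . \tag{17}$$

Write $V=\sum_A V^A\tau^A$ and $\xi_A=|p|V^A/\sqrt{4\pi}$, so that $g*\xi_A=\eta*V^A$. By (17) and the definition of $\kappa$,

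$$\frac1{2\alpha}\sum_A\int\xi_A^2=\frac1{4\pi\alpha}\int{\rm tr}(\nabla V)^2\le\frac{\|\nabla\psi\|^2}{2m}.$$

The inequality $\frac\alpha2j_A^2\ge\xi_Aj_A-\xi_A^2/2\alpha$ now gives

$$\frac\alpha2\sum_A\int j_A^2\ge\langle\Phi,U\Phi\rangle+{\rm Tr}\,U\gamma'-{\rm Tr}\,U^{\mathsf T}\gamma_q-\frac{\|\nabla\psi\|^2}{2m}.$$

We combine this with (13)–(15), using $\nu\le0\le\mu$ and ${\rm Tr}\,Ph\le C\kappa^{5/2}L^3$. The result is

$$\mathcal F(\Gamma)\ge\langle W\rangle+(\nu+\mu)\rho L^3+\mathbb E(\mathcal E_1+\mathcal E_2+\mathcal E_3)-C\varepsilon_0L^3, \tag{18}$$

where

$$\begin{aligned}\mathcal E_1&=\langle\Phi,(h+U-\mu)\Phi\rangle-\|\nabla\psi\|^2/2m,\\ \mathcal E_2&={\rm Tr}(h+U-\nu-\mu)\gamma'-TS',\\ \mathcal E_3&={\rm Tr}(h_q-U^{\mathsf T})\gamma_q-TS_q .\end{aligned}$$

*Step 3: the condensate.* Put $r=|\psi|$. Since $V\psi=\frac23v\psi$, we have the pointwise identity

$$\Phi^\dagger(V-\mu)\Phi=\big(\tfrac23v-\mu\big)r^2+\tfrac43(v-\mu)\,{\rm Re}\,\zeta^\dagger\psi-\tfrac\mu3\big(|\Phi|^2-r^2\big)+\zeta^\dagger\big(V-\tfrac23\mu\big)\zeta .$$

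Moreover,

$$\big(\tfrac23v-\mu\big)r^2+\frac{\mu\rho_0}3\ge\frac{(v-\mu)^2r^2}{3\kappa R}. \tag{19}$$

For $r\le R$ this holds because the left side equals $\frac\kappa3(r-\sqrt{\rho_0})^2(2r+\sqrt{\rho_0})$. For $r\ge R$ it holds because the left side is at least $\kappa Rr^2/3$. The right side of (19) absorbs the term linear in $\zeta$ at the cost $\frac43\kappa R|\zeta|^2$. Hence

$$\langle\Phi,(V-\mu)\Phi\rangle\ge-\frac{\mu\rho_0}3L^3-\frac\mu3\big(\|\Phi\|^2-\|\psi\|^2\big)-3\kappa R\|\zeta\|^2 .$$

Next we replace $V$ by $U$. The map $\psi\mapsto V\psi$ has Lipschitz constant at most $2\kappa R$. So $|(V(x')-V(x))\psi(x)|\le3\kappa R\,|\psi(x')-\psi(x)|$. Averaging with $\eta$, and using $-\Delta\le C\kappa$ on the slow modes, we get

$$\|(U-V)\psi\|\le C\kappa\|\nabla\psi\|\le C\kappa^{3/2}\|\phi\| .$$

Therefore $|\langle\Phi,(U-V)\Phi\rangle|\le C\kappa^{3/2}\|\Phi\|^2+2\kappa R\|\zeta\|^2$.

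For the kinetic energy, the identity $-\Delta=2mh+h^2$ gives

$$\langle\Phi,h\Phi\rangle\ge\|\nabla\phi\|^2/2m-C\kappa^2\|\phi\|^2+C_1\kappa\|b\|^2 .$$

Finally,

$$\langle\phi,D\phi\rangle-\langle\psi,D\psi\rangle=\langle\phi,(2\delta|D|-\delta^2D)\phi\rangle\ge\delta\langle\phi,|D|\phi\rangle .$$

We fix $C_1=6R+2$ and add these bounds:

$$\mathcal E_1\ge-\frac{\mu\rho_0}3L^3+\delta\langle\phi,|D|\phi\rangle+\kappa\|b\|^2-C(\kappa\delta^2+\kappa^{3/2})\|\Phi\|^2 . \tag{20}$$

*Step 4: thermal diquarks and quarks do not screen.* For either statistics, the minimum of ${\rm Tr}A\gamma-TS$ over states is

$$\Omega(A)=\pm T\,{\rm Tr}\ln(1\mp e^{-A/T}).$$

Let $n$ be the corresponding occupation function, and suppose $|n(x)-n(y)|\le(y-x)\Theta(x)$ for $x<y$. If $A$ has eigenvalues $a_j$ and $B$ is bounded, with $A>\|B\|$ in the Bose case, then

$$\Omega(A+B)\ge\Omega(A)+{\rm Tr}\,B\,n(A)-\|B\|^2\sum_j\sup_{|s|\le\|B\|}\Theta(a_j+s). \tag{21}$$

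Indeed, in an eigenbasis of $A+tB$ with eigenvalues $x_i$,

$$\frac{d^2}{dt^2}\Omega(A+tB)=\sum_{i,j}|B_{ij}|^2\,\frac{n(x_i)-n(x_j)}{x_i-x_j}\ge-2\|B\|^2\sum_i\Theta(x_i),$$

and $|x_i-a_i|\le\|B\|$ for $0\le t\le1$ by the min–max principle. This proves (21) for matrices. The general case follows by compressing to the first eigenvectors of $A$ and passing to the limit.

For the diquarks we take $A=h-\nu$ on the range of $Q$, $B=Q(U-\mu\pm\kappa)Q$ and $\Theta=|n_B'|$. Our choice of $C_1$ ensures $A-\|B\|\ge h/2$. Since $\Theta(x)\le Cx^{-2}(1+x)^{-2}$ for $T\le a$, the sum in (21) is at most $C\kappa^{-1/2}L^3$. The first-order term in $U$ vanishes, because $U$ is traceless and $n_B(A)$ is colour-blind. Using both signs in $B$, we obtain

$$\mathcal E_2\ge-\big[p_B+\mu(\rho-\rho_0)+C\kappa^{3/2}\big]L^3+\kappa\,|{\rm Tr}\,\gamma'-N_Q| . \tag{22}$$

At $T=0$ this follows directly from $Q(h+U-\mu)Q\ge\kappa Q$.

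For the quarks, when $\sigma>0$, we first raise the temperature to $T'=\max(T,\kappa)$, which only lowers $\mathcal E_3$. Let $\nu_q$ be the ideal chemical potential at $(\sigma,T')$. It is bounded above, since levels below it are at least half filled. We apply (21) at temperature $T'$ with $A=h_q-\nu_q$, $B=-U^{\mathsf T}$ and

$$\Theta(x)=\frac{8\,n_F(x)}{T'+\max(-x,0)} .$$

This $\Theta$ is allowed. For $x\ge-T'$ one uses $|n_F'|\le n_F/T'$. For $x<-T'$ the difference quotient is at most $2/|x|$, as one sees by treating $y\ge x/2$ and $y<x/2$ separately.

A shift of the argument by $\|B\|\le RT'$ changes $\Theta$ by a bounded factor. The density of states at energy $e$ is at most $C(1+e)^2$, so the sum in (21) is at most $C|\ln\kappa|L^3$. The first-order term again vanishes. The same bound on the density of states shows that the ideal entropy density at temperature $\kappa$ is $O(\kappa)$. By concavity in the temperature, $f_F(\sigma,T')\ge f_F(\sigma,T)-C\kappa^2$. Since $\mathbb E\,{\rm Tr}\,\gamma_q=\sigma L^3$,

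$$\mathbb E\,\mathcal E_3\ge\big[f_F(\sigma,T)-C\kappa^2|\ln\kappa|\big]L^3 . \tag{23}$$

*Step 5: the quartic term.* Put $\vartheta=T+\kappa+\lambda$. We show that

$$\langle W\rangle\ge\Big[\frac{\lambda\rho^2}{2m^2}-C\lambda\vartheta^{1/7}\Big]L^3 . \tag{24}$$

As $W\ge0$, we may assume $\vartheta\le1$. Let $S_D$ be the entropy of the diquark part of $\Gamma$. The kinetic energy and entropy of the quarks contribute at least $f_FL^3$ to $\mathcal F$. So (7), (8), subadditivity and $f_B\le0$ imply $\langle K_D\rangle-TS_D\le C(\kappa+\lambda)L^3$. The Gibbs principle gives $\langle K_D\rangle/2-TS_D\ge-CTL^3$. Hence $\langle K_D\rangle\le C\vartheta L^3$.

Divide the cube into equal cells of side $\ell\in[\vartheta^{-1/7},2\vartheta^{-1/7}]$. In a cell containing $n$ diquarks, let $\pi_i$ project onto constant functions, and put $n_+=\sum_i(1-\pi_i)$. Neumann bracketing and operator monotonicity give $\sum_{\rm cells}n_+\le C\ell^2K_D$. With $\pi_{ij}=\pi_i\pi_j$, the Cauchy–Schwarz inequality gives

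$$w\ge(1-\ell^{-1})\,\pi_{ij}w\pi_{ij}-\ell\,(1-\pi_{ij})w(1-\pi_{ij})\ge\bar w-C\lambda\ell\,(2-\pi_i-\pi_j).$$

Here $\bar w\ge0$ is $1-\ell^{-1}$ times the mean of $w(x-y)$ over the cell, so that $\bar w=\lambda m^{-2}\ell^{-3}(1+O(\ell^{-1}))$.

Let $\bar n=\rho\ell^3$. We drop the interaction between cells. In a cell with $n\ge2$ we multiply the nonnegative interaction by $\min(1,2\bar n/(n-1))$. For all $n\ge0$ we have $n\min(n-1,2\bar n)\ge(2\bar n-1)n-\bar n^2$. Each cell therefore contributes at least

$$\tfrac12\bar w\big[(2\bar n-1)n-\bar n^2\big]-C\lambda\ell^4n_+ .$$

Summing over the cells gives $\langle W\rangle/L^3\ge\lambda\rho^2/2m^2-C\lambda(\ell^{-1}+\ell^6\vartheta)$, which is (24).

*Step 6: conclusion.* Insert (20) and (22)–(24) in (18). The terms proportional to $\mu$ add up to $\frac23\mu\rho_0$, and

$$\begin{aligned}\mathcal F(\Gamma)\ge{}&\Big[f_B+f_F+\frac23\kappa\rho_0^{3/2}+\frac{\lambda\rho^2}{2m^2}-C(\varepsilon+\kappa\delta^2)\Big]L^3\\&+\mathbb E\Big[\delta\langle\phi,|D|\phi\rangle+\kappa\|b\|^2+\kappa|{\rm Tr}\,\gamma'-N_Q|\Big].\end{aligned} \tag{25}$$

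The choice $\delta=\kappa^{1/4}$, together with (7), proves (a).

For (b) take $\delta=(\varepsilon/\kappa)^{1/2}$. By (7), the second line of (25) is at most $C\varepsilon L^3$. Its last two terms and (4) show that the density in the $P$-modes is $\rho_0+O(\varepsilon/\kappa)$. Its first term and (13) give

$$\langle d\Gamma(P|D|)\rangle\le C\kappa(\varepsilon/\kappa)^{1/2}L^3 .$$

Since $D=(p^2-k_*^2)/2m$, Markov's inequality shows that the $P$-modes outside (12) hold a density at most $C(\varepsilon/\kappa)^{1/4}$. All the modes (12) are $P$-modes, and (b) follows. ∎

**The pressure.** Consider cold, pure diquark matter, $T=\sigma=0$. The function $f(\rho)=\limsup_LF_L/L^3$ is convex, and (11) is uniform in $\rho$. The asymptotics therefore pass to the one-sided derivatives of $f$. As $\alpha,\lambda\to0$ at fixed $\rho$, the energy per quark (rest mass included) and the pressure $p=\rho f'-f$ are

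$$\frac EN=\frac m2+\frac13\sqrt{\frac{\pi\alpha\rho}m}+\frac{\lambda\rho}{4m^2}+O(\varepsilon), \tag{26}$$

$$p=\Big[\frac13\sqrt{\frac{\pi\alpha}m}\,\rho^{3/2}+\frac{\lambda\rho^2}{2m^2}\Big]\big(1+o(1)\big). \tag{27}$$

No adjustable Gaussian width appears in these formulae. The pressures tabulated in [6] are very nearly proportional to $\lambda\rho^2$, and so they correspond to the second term of (27) alone.

Negative $\lambda$ was also considered in [6]. The model (1) then has no EOS. To see this, put all $\mathcal N=\rho L^3$ diquarks in the coherent state (5), with an envelope of fixed size and $k=\mathcal N^{1/4}$. The kinetic and colour energies are $O(\mathcal N^{3/2})$, whereas $\langle W\rangle\le-c|\lambda|\mathcal N^2$ with $c>0$. Hence $F_L/L^3\to-\infty$.

**Astrophysics and cosmology.** The colour term of (27) exceeds the quartic term when $\rho<4\pi\alpha m^3/9\lambda^2$. In particular it dominates at weak coupling whenever $\lambda$ is of order $\alpha$. The leading EOS is then a polytrope of index 2, in place of the index 1 given by the quartic term. For a Newtonian star, index 1 fixes the radius, while index 2 fixes the product of mass and radius.

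Unpaired quarks add their ideal free energy but leave the colour term unchanged. They could neutralise a uniform condensate, but the required polarisation costs an energy that does not vanish with $\alpha$, while the modulation (5) costs only $O(\sqrt\alpha)$.

The colour term depends on temperature only through $\rho_0$. It vanishes like $(\rho-\rho_c)^{3/2}$ at the ideal condensation line and is absent for $\rho\le\rho_c(T)$. It therefore concerns cold, dense matter, and it does not affect a primordial plasma in which the diquarks are not condensed.

## 4. Summary and concluding remarks

We have determined the leading effect of colour on the free energy of quantum diquark–quark matter, at arbitrary fixed density and temperature. It is positive and of order $\sqrt\alpha$, so it precedes the exchange term and is missed by an expansion about a uniform condensate. Up to a vanishing fraction, the condensate occupies a thin momentum shell of radius $(4\pi\alpha m\rho_0/9)^{1/4}$. The Gaussian distribution of [6] is thus not the equilibrium distribution in this regime.

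The results are asymptotic and concern the Hamiltonian (1), which omits transverse gluons, antiparticles and electric charge. They do not cover strong couplings such as the value $\lambda=27.8$ of [2]. At fixed $T>0$ the remainder in (11) is as large as the quartic term, so the coefficient of that term is established only for $T\to0$. We have also not proved that the equilibrium state has the long-range order of the three waves (5).
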